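\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\e{\epsilon}
\def\s{\sigma}
\def\t{\tau}
\def\f{\phi}
\def\R{{\bf R}}
\def\Vol{{\rm Vol}}
\def\Area{{\rm Area}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\bf\Large Finiteness of piecewise flat quantum gravity with matter\\[2pt] without power-law damping}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The path-integral measure of piecewise flat quantum gravity is an exponential of the 4-volume times a factor $(1+|L_\e|^2/l_0^2)^{-p}$ for each edge. Mikovi\'c has argued that the path integral with the Standard Model matter is finite for $p>52.5$. We prove that it converges absolutely for $p>-11/10$, on every time-ordered triangulation, when the gauge field is represented by link variables on the barycentric subdivision. The gravitational measure, the Wick rotation and the integration measures of the Higgs and fermion fields are unchanged, and there is no cutoff on the sizes or shapes of the simplices. The proof shows that the Yang-Mills integral suppresses nearly degenerate simplices more strongly than the fermion determinant enhances them. In particular, one can take $p=0$, and the edge lengths then still have finite second moments. Any prescribed real $p$ becomes admissible after finitely many further subdivisions of the gauge lattice.
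\end{abstract}

\section{Introduction}

A direct way to give a meaning to the path integral of General Relativity (GR) is to replace the spacetime manifold $M$ by a triangulation $T(M)$ and the metric by a set of edge lengths $L_\e$ \cite{regge,RC}. In quantum Regge calculus and in causal dynamical triangulations \cite{cdt} the triangulation is a regulator, to be removed at the end. In piecewise flat quantum gravity (PFQG) \cite{MVb} it is the physical spacetime, so that the existence of the theory depends on the convergence of a finite-dimensional integral.

The obstacle to convergence is that a thin simplex can have long edges and a small volume. Such configurations make high moments of the edge lengths diverge in two dimensions \cite{spikes}, and they have been analysed for Lorentzian Pachner moves in four dimensions \cite{BDQS}. Gauge fields on a Regge lattice have been studied numerically \cite{BBKMR}, and a triangulated path integral containing the Standard Model (SM) was recently formulated in the $3BF$ approach \cite{SV}.

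The measure used in PFQG is
\be \mu_p(L)=e^{-V_4(L)/L_0^4}\prod_{\e=1}^N\left(1+\frac{|L_\e|^2}{l_0^2}\right)^{-p}, \label{pim}\ee
where $V_4$ is the 4-volume and $N$ is the number of edges. The original choice was $p=0$ \cite{MV}. The power-law factor was added in \cite{M1} in order to control thin simplices, and it makes the pure gravity integral finite for $p>1/2$. For the SM matter, Mikovi\'c quotes the sufficient condition $p>46.5$ in \cite{M4} and $p>52.5$ in the later paper \cite{M6}. The latter is the worst case of the condition $p>1/2+130\,n/N$, where $n$ is the number of vertices.

These conditions come from rescaling all the edge lengths by a common factor, and two problems remain. First, the leftover function of the shapes is treated as bounded, although the coefficients of the action are singular on degenerate simplices. Second, the gauge field is described by its components at the vertices, together with ghosts. The bosonic action then does not grow along a constant hypercharge field when the Higgs field vanishes. Moreover, the ghost determinant on a closed manifold is identically zero, since a constant antighost drops out of the action. Hence the gauge sector needs another definition.

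In this paper we will use group-valued link variables, placed on the barycentric subdivision of $T(M)$, and we will estimate the matter integral uniformly in the sizes and shapes of the simplices. The result is that the path integral converges absolutely for
\be p>\frac12-\frac{2k}{5}\,, \label{main}\ee
where $k\ge4$ is the smallest number of 4-simplices around an edge. Thus $p>-11/10$ is always sufficient, which is below the known bound even for pure gravity. The subdivision is essential in the proof, and we do not claim (\ref{main}) for a gauge field placed on $T(M)$ itself.

\section{GR path integral and the Wick rotation}

Let $T(M)$ be a finite combinatorial triangulation of a closed 4-manifold. Every tetrahedron lies in two 4-simplices, and two 4-simplices share at most one tetrahedron. The link of an edge $\e$ is a triangulated 2-sphere, so that the number $k_\e$ of 4-simplices containing $\e$ is at least four. We put $k=\min_\e k_\e$.

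Each edge is declared spacelike ($L_\e^2>0$) or timelike ($L_\e^2<0$). We call the triangulation \emph{time-ordered} if in every 4-simplex either all the edges are spacelike, or the vertices split into two nonempty sets $P$ and $Q$ and the timelike edges are exactly those joining $P$ to $Q$. This includes $M=M_1\cup(\Sigma\times I)\cup M_2$ with Euclidean caps $M_1$, $M_2$ and with $\Sigma\times I$ divided into slabs as in \cite{M1,cdt}.

A tangent vector of a 4-simplex $\s$ can be written in barycentric components as $u=(u_0,\dots,u_4)$, with $\sum_i u_i=0$. The flat metric in $\s$ is
\be g_\s(u)=-\sum_{i<j}L_{ij}^2\,u_iu_j\,. \ee
The Wick rotation of \cite{M4,M6} replaces $L_\e$ by $|L_\e|$, and we denote the resulting form by $\tilde g_\s$. It defines a Euclidean geometry precisely when every $\tilde g_\s$ is positive definite. The integration region $D\subset\R_+^N$ will be the set of all $(|L_\e|)$ with this property. Our bounds also apply to any measurable subset of $D$.

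The path integral is
\be Z=\int_D\prod_\e d|L_\e|\;\mu_p(L)\,e^{iS_R(L)/l_P^2}\,Z_m(L)\,, \label{Z}\ee
where $Z_m(L)$ is the Euclidean matter integral for the lengths $|L_\e|$. The Regge action $S_R$ is that of \cite{M6} and may contain a cosmological constant. We will only use the fact that it is real.

Since $\mu_p$ contains the volume $V_4$ before the rotation, while $Z_m$ involves the Euclidean volume $\tilde V$, we have to compare the two. Consider a simplex with timelike edges. Let $W$ be the 3-dimensional space of vectors $u'+u''$, where $u'$ is tangent to the face $P$ and $u''$ to the face $Q$. The timelike edges enter only the cross term, so that
\be g_\s(u'+u'')=\tilde g_\s(u'-u'')\,. \ee
Hence the restrictions of $g_\s$ and $\tilde g_\s$ to $W$ are positive definite and have the same determinant $\delta$. Complete a basis of $W$ by the vector $e$ of a timelike edge $\e$. The Schur complement formula gives
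\be \det g_\s=\delta\min_{u\in W}g_\s(e+u)\le-\delta|L_\e|^2\,,\qquad
0<\det\tilde g_\s=\delta\min_{u\in W}\tilde g_\s(e+u)\le\delta|L_\e|^2\,. \ee
Therefore $\s$ is Lorentzian and $|\det g_\s|\ge\det\tilde g_\s$. Summing over the simplices, we obtain
\be \tilde V\le V_4(L)\quad\textrm{on } D\,. \label{vol}\ee

In what follows all volumes and norms, except $V_4$, refer to the Euclidean geometry, and we set $\hbar=l_0=1$. We write $X\lesssim Y$ if $X\le CY$ with a constant $C$ that depends only on the triangulation and the parameters of the action. We write $X\asymp Y$ if $X\lesssim Y\lesssim X$.

\section{PFQG with the SM matter}

Let $T'$ be the barycentric subdivision of $T(M)$. Its vertices are the barycenters of the simplices of $T(M)$, and its simplices correspond to chains of faces ordered by inclusion. It is the common refinement of $T(M)$ and the dual complex, and it carries no new gravitational variables. Each 4-simplex $\s$ contains 120 simplices $s$ of $T'$, of volume $V_s=V_\s/120$. The dual cell of a vertex $v$ has the volume $V_v=\frac15\sum_{\s\ni v}V_\s$. The dual cell of an edge $\e$ is a union of tetrahedra of $T'$ lying in the simplices $\s\supset\e$, and we denote its 3-volume by $V_\e$.

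To each oriented edge $xy$ of $T'$ we assign a link variable \cite{Wil}
\be U_{xy}=U_{yx}^{-1}\in G=U(1)\times SU(2)\times SU(3)\,,\qquad \dim G=12\,, \ee
integrated with the normalized Haar measure. For an edge $vw$ of $T(M)$ with midpoint $x$ we put $U_{vw}=U_{vx}U_{xw}$. Since $G$ is compact, no gauge fixing and no ghosts are needed.

Let $\beta_x$ be the barycentric coordinates in a 4-simplex $s$ of $T'$, whose vertices we order by decreasing dimension of the corresponding faces. The field strength based at a vertex $o\in s$ is the constant 2-form
\be F_{s,o}=2\sum_{x<y;\;x,y\ne o}\log(U_{ox}U_{xy}U_{yo})\,d\beta_x\wedge d\beta_y\,. \label{F}\ee
Here $\log$ is the logarithm of least norm, which is unique almost everywhere. The flux of $F_{s,o}$ through each triangle at $o$ is the logarithm of the holonomy around it, so that (\ref{F}) approximates the curvature of a smooth connection. The Yang-Mills (YM) action is
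\be S_{YM}=\sum_s S_s\,,\qquad S_s=\frac{V_s}{10}\sum_{o\in s}|F_{s,o}|^2\,, \label{YM}\ee
where the three gauge couplings are included in the invariant norm on the Lie algebra. This is the gauge-invariant expression $\frac12\int|F|^2$, averaged over the base point. It is a finite-element action of the kind studied by Christiansen and Halvorsen \cite{CH}, with the logarithm of the holonomy as in Manton's action \cite{Man}.\footnote{Link variables on $T(M)$ are mentioned in \cite{M4}, but they are not used in the convergence analysis. Different lattices for gauge fields and fermions appear in \cite{HS}, where the fermions are on the finer lattice.}

As in \cite{M6}, each vertex $v$ of $T(M)$ carries a Higgs doublet $\f_v\in\R^4$ and 48 Weyl fermions, i.e.\ 96 pairs of Grassmann variables $\psi_v,\bar\psi_v$. We use the actions of \cite{M6} with the connections written as parallel transports. If $y_w$ are the barycentric coordinates in $\s$, then
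\be S_H=\sum_\s\frac{V_\s}{10}\sum_{v\in\s}\Big|\sum_{w\in\s,\,w\neq v}(U_{vw}\f_w-\f_v)\,dy_w\Big|^2+\lambda_0^2\sum_vV_v\left(|\f_v|^2-\f_0^2\right)^2 , \label{H}\ee
with $\lambda_0>0$ and $\f_0\ge 0$, and
\be S_f=\bar\psi{\cal K}\psi=\frac12\sum_{v}\sum_{w\sim v}\bar\psi_v\gamma_aB^a_{vw}\left(\Omega_{vw}U_{vw}\psi_w-\psi_v\right)+\sum_vV_v\,\bar\psi_vY(\f_v)\psi_v\,. \label{f}\ee
Here $w$ runs over the neighbours of $v$, $B_{vw}$ is the vector 3-volume of the dual cell of $\e=vw$, $\Omega_{vw}$ is the spinor transport, and the Yukawa matrix $Y$ is real-linear in $\f_v$. The way in which the local frames and the transports are chosen will not matter. We only need that they are measurable in $L$ and that
\be |B_{vw}|\lesssim V_\e\,,\qquad\|\Omega_{vw}\|\lesssim1\,. \label{B}\ee
The second condition holds because a Euclidean spinor transport is unitary.

After the Berezin integration, the matter path integral is
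\be Z_m(L)=\int\prod_{xy}dU_{xy}\prod_vd^4\f_v\;e^{-S_{YM}-S_H}\det{\cal K}\,. \label{Zm}\ee
We denote by ${\cal Z}_m(L)$ the same integral with $|\det{\cal K}|$ in place of $\det{\cal K}$.

Note that $Z_m$ does not vanish identically when $\f_0>0$ and all the fermions are massive. In that case gauge invariance and homogeneity give $\det Y(\f)=\eta|\f|^{96}$ with $\eta\ne0$. Rescale a fixed geometry by $r\to\infty$. The bosonic action is bounded in an $r^{-2}$-neighbourhood of a constant vacuum, so that the bosonic integral $Z_b$ is bounded below by an inverse power of $r$. The region where some $|\f_v|$ differs from $\f_0$ by more than a fixed amount contributes $O(e^{-cr^4})$, even with polynomial insertions. The Yukawa term grows as $r^4$ and the hopping term as $r^3$. Hence $Z_m/(Z_b\prod_vV_v^{96})\to(\eta\f_0^{96})^n\ne0$.

\section{The Yang-Mills integral in a 4-simplex}

Let $\ell_\s$ be the largest edge length of $\s$ and let $a_\s$ be the largest 3-volume of its five tetrahedra. The barycenter $c$ of $\s$ is joined by 30 links to the barycenters of the proper faces. These links occur only in the terms $S_s$ with $s\subset\s$. In this section we will show that
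\be I_\s=\int\prod_{x}dU_{cx}\prod_{s\subset\s}e^{-S_s}\;\lesssim\;\left(\frac{V_\s^{3/4}}{a_\s}\right)^{192}\left(\frac{V_\s^{1/4}}{\ell_\s}\right)^{8}, \label{key}\ee
uniformly in the links on the boundary of $\s$. The method is a link-by-link Gaussian estimate, which is familiar on cubic lattices, see for example \cite{Cha}. The problem here is to find an order of integration that works for every shape of $\s$.

\paragraph{Geometric estimates.}
Write $\s$ as the image of a fixed regular simplex under a linear map $E$ with singular values $\rho_1\ge\rho_2\ge\rho_3\ge\rho_4>0$. The vector volumes of tetrahedra transform by the cofactor matrix of $E$, whose norm is $\rho_1\rho_2\rho_3$. Both the edges and the normals of the regular simplex span $\R^4$, so that
\be \ell_\s\asymp\rho_1\,,\qquad a_\s\asymp\rho_1\rho_2\rho_3\,,\qquad V_\s\asymp\rho_1\rho_2\rho_3\rho_4\,. \label{sv}\ee
Every tetrahedron of $T'$ in $\s$ has a volume $\lesssim a_\s$, and
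\be V_\s^{3/4}\lesssim a_\s\,,\qquad V_\s^{1/4}\lesssim\ell_\s\,. \label{iso}\ee
The five outward vector volumes of $\s$ add up to zero. Consequently
\be \textrm{for each tetrahedron }\t\subset\s\textrm{ there is another one with }\Vol(\t')\ge\tfrac14\Vol(\t)\,. \label{clo}\ee
We can therefore label the vertices of $\s$ by $0,\dots,4$ in such a way that both $\t_0=0234$ and $\t_1=1234$ have a volume of at least $a_\s/4$.

Let $\t$ be $\t_0$ or $\t_1$, and let $\Delta_1,\Delta_2,\Delta_3$ be triangles of $T'$ in $\t$ whose planes have exactly one common point. Let $E'$ be the restriction of $E$ that maps the regular tetrahedron onto $\t$. The area vector of $\Delta_i$ is $({\rm cof}\,E')\nu_i$, where the $\nu_i$ are linearly independent vectors from a fixed finite set. Hadamard's inequality gives
\be \prod_{i=1}^3\Area(\Delta_i)\gtrsim|\det{\rm cof}\,E'|=(\det E')^2\asymp a_\s^2\,. \label{tri}\ee
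The singular values of $E'$ obey $\rho_1'\rho_2'\rho_3'\asymp\rho_1\rho_2\rho_3$ and, by the min-max principle, $\rho_3'\le\rho_3$. Hence we also have
\be \max_i\Area(\Delta_i)\gtrsim\|{\rm cof}\,E'\|=\rho_1'\rho_2'\gtrsim\rho_1\rho_2\,. \label{max}\ee

\paragraph{One step of integration.}
Let $s$ have the vertices $c,x_0,x_1,x_2,x_3$, with the $x_i$ in any order, and let $\theta$ be the tetrahedron $x_0x_1x_2x_3$. We bound $S_s$ from below by its term with $o=x_0$. For $i=1,2,3$ the link $U_{cx_i}$ enters this term only through $X_i=\log(U_{oc}U_{cx_i}U_{x_io})$, and
\be F_{s,o}=F^{(0)}+2\sum_{i=1}^3X_i\,\omega_i\,,\qquad\omega_i=d\beta_c\wedge d\beta_{x_i}\,, \ee
where $F^{(0)}$ does not depend on these three links. The Haar measure is invariant and has a bounded density in exponential coordinates.\footnote{For a compact group the Jacobian of the exponential map is a product of factors $(\sin z/z)^2$ with real $z$.} We may therefore replace $dU_{cx_i}$ by $C\,d^{12}X_i$ and extend the integral to the whole Lie algebra. After completing the square, the integral over any subset of the $X_i$ is bounded by $C\det(V_s\langle\omega_i,\omega_j\rangle)^{-6}$, with $i,j$ in that subset, whatever the value of $F^{(0)}$.

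The form $d\beta_c$ is normal to $\theta$ and has the norm $\Vol(\theta)/4V_s$. Only the parts of the $d\beta_{x_i}$ tangent to $\theta$ contribute to $\omega_i$. Their Gram determinant is $(6\Vol(\theta))^{-2}$, and the third one has the norm $\Area(x_0x_1x_2)/3\Vol(\theta)$. Consequently
\be V_s|\omega_3|^2=\frac{\Area(x_0x_1x_2)^2}{144\,V_s}\,,\qquad\det\left(V_s\langle\omega_i,\omega_j\rangle\right)_{i,j=1}^3=\frac{\Vol(\theta)^4}{36\cdot4^6\,V_s^3}\,. \ee
For arbitrary values of all the other links we thus have
\be \int dU_{cx_3}\,e^{-S_s}\lesssim\left(\frac{V_\s^{1/2}}{\Area(x_0x_1x_2)}\right)^{12} \label{one}\ee
and
\be \int dU_{cx_1}dU_{cx_2}dU_{cx_3}\,e^{-S_s}\lesssim\left(\frac{V_\s^{3/4}}{\Vol(\theta)}\right)^{24}. \label{three}\ee

\paragraph{The order of integration.}
We denote the barycenter of a face of $\s$ by the list of its vertices. Start from the tetrahedron $\theta_0=(2,23,234,0234)$ of $T'$, whose volume is $\Vol(\t_0)/24$. Then add 21 vertices, in the order of the following table.

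\begin{center}
\begin{tabular}{c|c|l|l|c}
group & new vertex & triangle & its plane & lies in\\ \hline
 & 3 & $(23,234,0234)$ & $y_2=y_3$ & \\
1 & 34 & $(3,234,0234)$ & $y_2=y_4$ & $\t_0$\\
 & 1234 & $(2,23,234)$ & $y_0=0$ & \\ \hline
 & 4 & $(34,234,0234)$ & $y_3=y_4$ & \\
2 & 24 & $(4,234,0234)$ & $y_2=y_3$ & $\t_0$\\
 & 023 & $(2,23,0234)$ & $y_0=y_4$ & \\ \hline
 & 034 & $(3,34,0234)$ & $y_0=y_2$ & \\
3 & 024 & $(4,24,0234)$ & $y_0=y_3$ & $\t_0$\\
 & 03 & $(3,034,0234)$ & $y_0=y_4$ & \\ \hline
 & 02 & $(2,023,0234)$ & $y_0=y_3$ & \\
4 & 04 & $(4,024,0234)$ & $y_0=y_2$ & $\t_0$\\
 & 0 & $(04,024,0234)$ & $y_0=y_4$ & \\ \hline
 & 123 & $(2,23,1234)$ & $y_1=y_4$ & \\
5 & 134 & $(3,34,1234)$ & $y_1=y_2$ & $\t_1$\\
 & 124 & $(4,24,1234)$ & $y_1=y_3$ & \\ \hline
 & 12 & $(2,123,1234)$ & $y_1=y_3$ & \\
6 & 13 & $(3,134,1234)$ & $y_1=y_4$ & $\t_1$\\
 & 14 & $(4,124,1234)$ & $y_1=y_2$ & \\ \hline
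 & 0123 & $(2,23,023)$ & $y_4=0$ & \\
7 & 0134 & $(3,34,034)$ & $y_2=0$ & $\t_0$\\
 & 0124 & $(4,24,024)$ & $y_3=0$ & \\
\end{tabular}
\end{center}

In each row the triangle consists of earlier vertices. Together with the new vertex it forms a chain of faces, and hence, with $c$, a 4-simplex of $T'$. In each group the three planes have exactly one common point, so that (\ref{tri}) applies.

Finally, add the vertex $1$, using the largest of the triangles $(12,123,1234)$, $(13,134,1234)$ and $(14,124,1234)$. Their planes in $\t_1$ are $y_1=y_2$, $y_1=y_3$ and $y_1=y_4$, so that (\ref{max}) applies.

We keep in $I_\s$ the factors $e^{-S_s}$ of these 23 simplices and replace the others by one. Then we integrate the links from $c$ to the new vertices in the reverse order. A new vertex belongs to no earlier simplex, so that at each stage the integrated link occurs in only one of the remaining factors, and (\ref{one}) can be used. At the end we apply (\ref{three}) to $\theta_0$. The five unused links integrate to one.

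Each of the seven groups contributes at most $C(V_\s^{3/2}/a_\s^2)^{12}=C(V_\s^{3/4}/a_\s)^{24}$, and so does $\theta_0$. This gives the exponent $8\cdot24=192$. Since $\rho_3\rho_4\le\rho_2^2$, the vertex $1$ contributes at most a constant times
\be \left(\frac{\rho_3\rho_4}{\rho_1\rho_2}\right)^6\le\frac{(\rho_2\rho_3\rho_4)^2}{\rho_1^6}\asymp\left(\frac{V_\s^{1/4}}{\ell_\s}\right)^8 . \ee
This proves (\ref{key}).

\section{Finiteness of the path integral}

Let $A_v=\max_{\s\ni v}a_\s$. By the geometric estimates above, $V_\e\lesssim A_v$ for every edge $\e$ at $v$, and $V_v^{3/4}\lesssim A_v$. Hadamard's inequality for the rows of ${\cal K}$, together with (\ref{B}), gives
\be |\det{\cal K}|\lesssim\prod_v\left(A_v+V_v|\f_v|\right)^{96}\lesssim\prod_vA_v^{96}\left(1+V_v^{1/4}|\f_v|\right)^{96} \label{had}\ee
for all values of the links.

We drop the non-negative kinetic term in (\ref{H}), so that the Higgs integral factorizes. Put $\chi=V_v^{1/4}\f_v$ and $b=V_v^{1/4}\f_0$. Since $(|\chi|^2-b^2)^2\ge(|\chi|-b)^4$, the integral at $v$ is bounded by
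\be \frac1{V_v}\int_{\R^4}d^4\chi\,(1+|\chi|)^{96}e^{-\lambda_0^2(|\chi|-b)^4}\lesssim\frac{(1+b)^{99}}{V_v}\,. \label{hig}\ee
The interior links of different 4-simplices are distinct, so that (\ref{key}) can be applied in each $\s$ separately. The remaining links have total measure one. Hence
\be {\cal Z}_m(L)\lesssim(1+\tilde V)^m\;\Pi\;\prod_\s\left(\frac{V_\s^{1/4}}{\ell_\s}\right)^8,\qquad
\Pi=\prod_v\frac{A_v^{96}}{V_v}\prod_\s\left(\frac{V_\s^{3/4}}{a_\s}\right)^{192}. \label{pre}\ee
Here and below the exponent $m$ depends only on the triangulation, and it may increase from one formula to the next.

We will show that $\Pi$ is bounded by a power of $1+\tilde V$. Write $x^+=\max(1,x)$ and $x^-=\min(1,x)$, and let $z_\s=V_\s^{3/4}/a_\s^-$. Then $\Pi=\Pi^+\Pi^-$, where
\be \Pi^+=\left(\frac{\prod_vA_v^+}{\prod_\s(a_\s^+)^2}\right)^{96},\qquad\Pi^-=\prod_v\frac{(A_v^-)^{96}}{V_v}\prod_\s z_\s^{192}\,. \ee

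\paragraph{Large tetrahedra.}
One large $a_\s$ raises $A_v$ at five vertices, while it occurs in the denominator of $\Pi^+$ only twice. However, a large tetrahedron cannot be isolated. More precisely, for every $t>0$
\be \#\{v:\,A_v>16t\}\le2\,\#\{\s:\,a_\s>t\}\,. \label{count}\ee

To see this, consider the graph whose nodes are the 4-simplices with $a_\s>t$, two of them being joined when they share a tetrahedron of volume greater than $t$. Suppose that $a_\s>16t$, and leave $\s$ through its largest tetrahedron. By (\ref{clo}) we can make two more steps without turning back, through tetrahedra of volumes greater than $4t$ and $t$. The graph has no multiple edges. Therefore the connected component of $\s$ either has at least four nodes, or it consists of three pairwise adjacent simplices.

A component with $q$ nodes contains at most $q+4$ vertices of $T(M)$, because attaching a simplex along a tetrahedron adds at most one vertex. For $q\ge4$ this is at most $2q$. Three pairwise adjacent simplices contain $6=2q$ vertices, because the third simplex shares two different tetrahedra with the first two and adds no vertex. Every $v$ with $A_v>16t$ belongs to one of these components, and (\ref{count}) follows by summing over them.

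Integrating (\ref{count}) with the measure $dt/t$ over $t>1$, we obtain
\be \sum_v\log(A_v/16)^+\le2\sum_\s\log a_\s^+\,, \ee
so that $\Pi^+\le16^{96n}$.

\paragraph{Small volumes.}
For each $v$ choose a simplex $\s(v)\ni v$ such that $a_{\s(v)}=A_v$. Then $5V_v\ge V_{\s(v)}=(z_{\s(v)}A_v^-)^{4/3}$, and consequently
\be \frac{(A_v^-)^{96}}{V_v}\le5\,z_{\s(v)}^{-4/3}\,. \label{small}\ee
A simplex is chosen at most five times, so that each $z_\s$ is left with an exponent of at least $192-20/3>0$. By (\ref{iso}) we have $z_\s\lesssim(1+\tilde V)^{3/4}$. Hence $\Pi^-\lesssim(1+\tilde V)^m$.

\paragraph{Long edges.}
It remains to use the last product in (\ref{pre}). By (\ref{iso}), and because $\s$ has ten edges,
\be \left(\frac{V_\s^{1/4}}{\ell_\s}\right)^8\lesssim\frac{(1+\tilde V)^2}{(1+\ell_\s)^8}\le(1+\tilde V)^2\prod_{\e\subset\s}(1+|L_\e|)^{-4/5}\,. \ee
An edge $\e$ occurs in $k_\e$ of these factors. Collecting the estimates, we find that on the whole of $D$
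\be |Z_m(L)|\le{\cal Z}_m(L)\lesssim(1+\tilde V)^m\prod_\e(1+|L_\e|)^{-4k_\e/5}\,. \label{bound}\ee

By (\ref{vol}), the function $(1+\tilde V)^me^{-V_4/L_0^4}$ is bounded on $D$ for every $L_0>0$. Therefore
\be |Z|\le\int_D\prod_\e d|L_\e|\,\mu_p(L)\,{\cal Z}_m(L)\lesssim\prod_\e\int_0^\infty\frac{dx}{(1+x^2)^p(1+x)^{4k_\e/5}}\,. \label{fin}\ee
The right-hand side is finite when $2p+4k/5>1$, which is the condition (\ref{main}).

Hence \emph{the PFQG path integral (\ref{Z}) with the SM matter (\ref{Zm}) is absolutely convergent for $p>1/2-2k/5$. In particular, it is absolutely convergent on every time-ordered triangulation, for every $L_0>0$, all positive gauge and quartic couplings and all Yukawa couplings, provided that}
\be p>-\frac{11}{10}\,. \label{final}\ee
The time ordering was used only in (\ref{vol}). If the measure is written with $\tilde V$ in place of $V_4$, then the result holds for any choice of the timelike edges.

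The bound can be lowered further by placing the links on the $h$-th barycentric subdivision. Then $\s$ contains $R=120^{h-1}$ simplices of the preceding subdivision. They are images of fixed simplices under the map $E$, so that each of them satisfies (\ref{sv}). Applying (\ref{key}) to all of them gives the $R$-th power of its right-hand side. The extra powers of $V_\s^{3/4}/a_\s$ are bounded by (\ref{iso}), and the extra powers of $V_\s^{1/4}/\ell_\s$ replace $k_\e$ by $Rk_\e$ in (\ref{bound}). The path integral then converges for
\be p>\frac12-\frac{2k}{5}\,120^{\,h-1}\,. \ee
Thus any real $p$ is admissible for some $h$ which does not depend on the triangulation.

\section{The effective action and the amplitudes}

The non-perturbative effective action of \cite{M6} is a Legendre transform of $W=-i\log Z(J,j)$. Its construction therefore requires finite correlation functions as well as a finite $Z$.

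Let us insert into (\ref{Zm}) a bounded function of the links, times a monomial in $\f$, $\psi$ and $\bar\psi$ of degree at most 50 at each vertex. The Berezin integral gives zero or, up to a sign, a minor of ${\cal K}$ in which $f_v\le50$ rows are removed at $v$. If $d_v\le50$ is the degree in $\f_v$, then the factor $A_v^{96}/V_v$ in (\ref{pre}) is replaced by $A_v^{96-f_v}V_v^{-1-d_v/4}$. This does not increase $\Pi^+$. In (\ref{small}) the exponent $4/3$ becomes $(4+d_v)/3\le18$, and the argument goes through because $18\le96-f_v$ and $5\cdot18\le192$. Hence (\ref{bound}) holds for all such insertions.

An additional factor $\prod_\e|L_\e|^{r_\e}$, with $r_\e\ge0$, leaves the integral (\ref{fin}) finite as long as
\be r_\e<2p+\frac{4k_\e}{5}-1\,. \ee
For $p=0$ the right-hand side is at least $11/5$, so that the second moments of the edge lengths are finite.

Let $Z(J,j)$ be the integral (\ref{Z}) with the factor $\exp(i\sum_\e J_\e|L_\e|+i\sum_vj_v\cdot\f_v)$ inserted, for real $J$ and $j$. By dominated convergence, $Z(J,j)$ is bounded and continuous for $p>-11/10$, and it is twice continuously differentiable for $p>-1/10$. Hence for $p=0$ the mean fields $\partial W/\partial J$ and $\partial W/\partial j$, as well as the Hessian of $W$, exist wherever $Z(J,j)\ne0$. We do not address the zeros of $Z$ or the invertibility of the Legendre map.

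The bound (\ref{final}) also holds when $M$ has a boundary on which the edge lengths and the matter fields are fixed, with a real boundary term in $S_R$. This is the case relevant for transition amplitudes. The estimate (\ref{key}) is unchanged, since it involves only interior links. The inequality (\ref{count}) holds once $t$ exceeds the volumes of all the boundary tetrahedra, which changes only the constant in the bound for $\Pi^+$. The amplitude is a polynomial in the boundary Grassmann variables, whose coefficients are integrals of minors of ${\cal K}$ that contain all the interior rows. A boundary vertex has no Higgs integral, and its rows contribute at most $C(1+\tilde V)^{24}(A_v^+)^{96}$. Finally, only the interior edges are integrated, and they have $k_\e\ge4$.

\section{Conclusions}

We have shown that coupling the SM to PFQG does not require a large exponent in the measure. With a compact gauge field on the barycentric subdivision, the condition $p>52.5$ of \cite{M6} is replaced by $p>-11/10$, and the proof covers the degenerate configurations which a scaling argument does not control. The fermion determinant grows at most as the 96th power of the largest 3-volume at each vertex. The YM integral supplies the inverse 192nd power in each 4-simplex, which is enough by (\ref{count}). One further link per simplex then damps the long edges.

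Consequently one can return to the measure $e^{-V_4/L_0^4}$, which was used for the cosmological constant in \cite{MV}. The parameters $p$ and $l_0$ then disappear. So does the one-loop term $p\sum_\e\log(1+|L_\e|^2/l_0^2)$, which is not a functional of a smooth metric \cite{M1}. There is no conflict with the argument of \cite{M1} against this measure in pure gravity, because the damping here comes from the matter.

The result concerns a fixed triangulation, and the constants grow with the number of simplices. As in \cite{M4,M6}, fermion doubling is not addressed, and the matter integral is defined through the rotation $L_\e\to|L_\e|$. It would be interesting to find an analog of (\ref{key}) for the oscillatory YM integral, since this would be a step towards including the Lorentzian geometries that have no Euclidean image under this rotation.

\end{document}
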